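\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\cs}{\mathbb C}
\newcommand{\qs}{\mathbb Q}
\newcommand{\rs}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\bar x}
\newcommand{\by}{\bar y}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}
\title[Counting permutations sortable by a deque]
{Counting permutations sortable by a deque: differential transcendence results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the permutations that can be sorted by a double-ended queue (a deque), and those that can be sorted by two stacks in parallel. Their generating functions are characterized by functional equations due to Albert and Bousquet-M\'elou and to Elvey Price and Guttmann. The latter authors asked whether the solution is differentially algebraic. We prove that it is not: neither series satisfies a polynomial differential equation. We first solve the underlying equation with two catalytic variables, and obtain an explicit equation for the graph of the generating function. We then expand this graph at its critical point, and extract from the expansion a series whose denominators are too large for a differentially algebraic series.
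\end{abstract}
\maketitle

\section{Introduction}

In 1968, Knuth asked how many permutations of length $n$ can be produced by a deque~\cite[Sec.~2.2.1]{Kn}. Soon afterwards, Even and Itai, Pratt and Tarjan studied a related device, made of two stacks in parallel~\cite{EI,Pr,Ta}. Let
\[
D(t)=1+t+2t^2+6t^3+24t^4+116t^5+\cdots,\qquad
P(t)=1+t+2t^2+6t^3+23t^4+103t^5+\cdots
\]
count the permutations produced (or equivalently, sorted) by the first and the second device.

An exact description of $P$ came in 2015, when Albert and Bousquet-M\'elou published the following equation~\cite[Thm.~7]{AB}:
\begin{multline}\label{eq:AB}
\bigl(1-s(x+\bx+y+\by)-s^2(a-1)(x\by+\bx y)\bigr)\cQ(x,y)\\
=1-s\by\bigl(1+sx(a-1)\bigr)\cQ(x,0)-s\bx\bigl(1+sy(a-1)\bigr)\cQ(0,y).
\end{multline}
Here $\bx=1/x$ and $\by=1/y$. The solution $\cQ$ is a power series in $s$ with polynomial coefficients in $a,x,y$. It counts square lattice walks in a quadrant, with a weight $a$ for each North-West or East-South corner. Writing $Q(a,s^2)=\cQ(0,0)$, they proved~\cite[Cor.~9]{AB} that
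\begin{equation}\label{eq:PQ}
Q\left(\frac1P-1,\ \frac{tP^2}{(2P-1)^2}\right)=2P-1 .
\end{equation}
Elvey Price and Guttmann then related the two devices~\cite[Thm.~3.9]{EG}:
\begin{equation}\label{eq:PD}
P=\frac{(D-1)(D-t-1)}{2t\,(D-1-tD)} .
\end{equation}
They estimated the growth rates and exponents numerically, and Elvey Price later proved that the two growth rates coincide~\cite{EP}. Among the questions left open in the introduction of~\cite{EG} is the nature of the solution: is it D-finite, or at least differentially algebraic?

We answer this question. Our main result (Theorem~\ref{thm:main}) is that \emph{neither $P(t)$ nor $D(t)$ satisfies a non-trivial polynomial differential equation}.

\medskip
Our solution of~\eqref{eq:AB} by Fourier series can be phrased in terms of the method of \emph{invariants}, which Tutte devised for colored triangulations~\cite{Tu}, and which Bernardi and Bousquet-M\'elou developed for the Potts model on planar maps~\cite{BB}. One builds from the unknown series a function that takes the same value at the two roots of the kernel, and identifies it by proving that such functions are scarce. We use the analytic form of this method, with a decoupling function, introduced for quadrant walks by Bernardi, Bousquet-M\'elou and Raschel~\cite{BBR}. The elliptic parametrization of such kernels is classical~\cite{FIM}.

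In~\cite{BB}, algebraicity arises when a certain angle is a rational multiple of $\pi$. An angle governs our problem as well. At the critical point it is an irrational multiple of $\pi$, and we turn this into an arithmetic obstruction to differential algebraicity. The bound on denominators that we use goes back to P\'olya and Popken (see~\cite{Po,Ma}).

\medskip
Let us finally relate this to other transcendence results. Many quadrant models with fixed weights are known to be differentially transcendental, by Galois theory of difference equations~\cite{DHRS,DH}. These results do not apply to~\eqref{eq:PQ}, where the weights depend on the unknown series. Indeed, a differentially transcendental function of two variables may well vanish on an algebraic curve. For permutations, Garrabrant and Pak constructed finitely based classes whose series are not D-finite~\cite{GP}, and some classes with a small basis are conjectured to be differentially transcendental~\cite{AHPSV}. Our two classes have infinite bases~\cite{Pr}, and we do not settle these conjectures.

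\section{A first look at the method: two simple examples}

\subsection{A kernel that factors}\label{sec:toy}
In Proposition~\ref{prop:eq}, we rewrite~\eqref{eq:AB} as
\begin{equation}\label{eq:main}
xy\,\mathcal K(x,y)\,\psi(x,y)=xy-\tau(x+y)-R(x)-R(y),
\end{equation}
where $0<\tau<1/2$, the \emph{kernel} is
\[
\mathcal K(x,y)=\bigl(1-\tau(x+y)\bigr)\bigl(1-\tau(\bx+\by)\bigr)-\lambda ,
\]
the functions $\psi$ and $R$ are analytic for $|x|,|y|<1$, and $R(0)=0$. We need the value of $R'(0)$.

Take $\lambda=0$. The root $y=\tau x/(x-\tau)$ of the kernel also cancels $xy-\tau(x+y)$, and has modulus less than $1$ when $|x|>\tau/(1-\tau)$. Hence $R(x)=-R(y)$ for $\tau/(1-\tau)<|x|<1$. This identity extends $R$ to the Riemann sphere, without poles. Thus $R=0$. When $\lambda>0$, the sphere becomes a torus, and we must subtract an explicit series from $R$ before using the same argument.

\subsection{A series with large denominators}
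Consider $\sum_n \eps^n/(1+2^n)$. As $n$ runs over odd primes, the integers $(1+2^n)/3$ are pairwise coprime. So the common denominator of the first $N$ coefficients has logarithm at least $cN^2/\log N$, for some $c>0$. For a differentially algebraic series this logarithm is $O(N\log^2N)$. Hence the series is differentially transcendental. We shall find a series of this type hidden in $P$, with $2$ replaced by an unknown power series.

\subsection{Detailed outline of the paper}
Section~\ref{sec:def} gathers definitions. We establish~\eqref{eq:main} in Section~\ref{sec:eq}, and solve it with invariants in Section~\ref{sec:inv}. In Section~\ref{sec:crit} we expand the graph of $P$ at its critical point. Section~\ref{sec:arith}, which is independent of the others, contains the arithmetic argument. The main theorem is proved in Section~\ref{sec:final}.

\section{Definitions and notation}\label{sec:def}

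\subsection{Differential algebraicity}
An element $f$ of a differential field over $\cs$ is \emph{D-algebraic} if $f$ and its derivatives generate a field of finite transcendence degree over $\cs$. Equivalently, they satisfy a non-trivial polynomial relation with constant coefficients. D-algebraic elements form a differential field. Any solution of a non-trivial polynomial differential equation with D-algebraic coefficients is D-algebraic. In particular, for series in $t$, allowing coefficients in $\cs[t]$ does not change the notion.

\begin{Lemma}\label{lem:subs}
Let $\cB$ be a $\cs$-algebra of analytic functions on a domain, or of formal power series, in two variables. Assume that $\cB$ has finite transcendence degree and is stable under both partial derivatives. Let $f_1,f_2$ be D-algebraic functions or series of one variable that can be substituted in the elements of $\cB$. Then $B(f_1,f_2)$ is D-algebraic for all $B\in\cB$.
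\end{Lemma}
\begin{proof}
The elements $B(f_1,f_2)$ and the derivatives of $f_1,f_2$ generate an algebra that is stable under derivation, by the chain rule. It has finite transcendence degree, because substitution preserves algebraic relations.
\end{proof}

\subsection{Elliptic coordinates}\label{sec:ell}
We refer to~\cite[Chaps.~19 and 22]{DLMF} for elliptic integrals and Jacobi functions. Let
\[
\Omega=\{(\tau,\lambda):\ \tau>0,\ \lambda>0,\ 2\tau+\sqrt\lambda<1\}.
\]
On $\Omega$, define $k\in(0,1)$ and $X>0$ by
\begin{equation}\label{eq:kX}
kX^2=\sqrt\lambda,\qquad (1+X^2)(1+k^2X^2)=\frac{(1-\lambda)^2}{4\tau^2}.
\end{equation}
The left-hand side of the second equation is $1+\lambda+\sqrt\lambda\,(k+1/k)$. Hence $(k,X)$ is a system of analytic coordinates on $\Omega$, subject to $0<k<1$ and $kX^2<1$.

Let $K$ and $K'$ be the complete elliptic integrals of the first kind of moduli $k$ and $k'=\sqrt{1-k^2}$. Set
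\[
\varphi=\int_0^X\!\frac{du}{\sqrt{(1+u^2)(1+k^2u^2)}},\quad
\gamma=K'-\varphi,\quad
\theta=\frac{\pi\gamma}{K'},\quad
\omega=\frac{\pi K}{K'},\quad \eps=e^{-\omega}.
\]
All Jacobi functions have modulus $k$. We have
\begin{equation}\label{eq:snphi}
\sn(i\varphi)=iX,\qquad \cn(i\varphi)\dn(i\varphi)=\frac{1-\lambda}{2\tau},
\end{equation}
and the condition $kX^2<1$ means $\varphi<K'/2$. Thus $(\theta,\omega)\in(\pi/2,\pi)\times(0,\infty)$ is another system of analytic coordinates on $\Omega$. We shall use two facts.

\smallskip\noindent\textbf{The boundary $\eps=0$.}
Since $\eps$ is the nome of $k'$, the quantities $k'^2$ and $K'$ are analytic functions of $\eps$ near $0$. Hence $X$, $\tau$ and $\lambda$ extend analytically in $(\theta,\eps)$ near each point $(\theta,0)$. At such a point,
\begin{equation}\label{eq:bdry}
k=1,\qquad K'=\frac\pi2,\qquad X=\cot\frac\theta2,\qquad \lambda=X^4,\qquad \tau=\frac{1-X^2}2 .
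\end{equation}

\noindent\textbf{The algebra $\cB$.}
Consider the field generated over $\cs$ by $k,X,\eps$, the integrals $K,K',\varphi$, and the three corresponding integrals of the second kind. Let $\cB$ consist of the analytic functions on $\Omega$ that are algebraic over this field. It has finite transcendence degree. By the differentiation formulas for Legendre's integrals~\cite[\S19.4]{DLMF}, it is stable under $\partial_k$ and $\partial_X$. Since it contains $\tau,\lambda,\theta,\omega,\eps$, it is also stable under the partial derivatives in the coordinates $(\tau,\lambda)$, and in the coordinates $(\theta,\eps)$.

\section{Functional equations}\label{sec:eq}

Consider the Hilbert space of power series in $x,y$ with square-summable coefficients. Its elements are analytic for $|x|,|y|<1$. Let $U$ denote multiplication by $x+y$. Then $\|U\|\le2$, and
\begin{equation}\label{eq:adj}
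U^*f=\bx\bigl(f-f(0,y)\bigr)+\by\bigl(f-f(x,0)\bigr).
\end{equation}
For $0<\tau<1/2$, the self-adjoint operator $L=(1-\tau U^*)(1-\tau U)$ satisfies $L\ge(1-2\tau)^2$. For $\lambda<(1-2\tau)^2$ we can thus define
\[
\psi=(L-\lambda)^{-1}1,\qquad G(\tau,\lambda)=\psi(0,0).
\]
The function $G$ is real-analytic, and $\partial_\lambda G=\|\psi\|^2>0$.

\begin{Proposition}\label{prop:eq}
Equation~\eqref{eq:main} holds with $R(x)=\tau x\bigl((1-\tau x)\psi(x,0)-1\bigr)$. In particular, $R'(0)=\tau(G-1)$. Moreover, for small $\tau>0$,
\begin{equation}\label{eq:PG}
P(\tau^2)=G(\tau,\lambda),\qquad\text{where}\quad \lambda=\frac1{P(\tau^2)}-1+2\tau^2 .
\end{equation}
\end{Proposition}
\begin{proof}
By uniqueness, $\psi$ is symmetric in $x$ and $y$. Expanding $(L-\lambda)\psi=1$ with~\eqref{eq:adj} and multiplying by $xy$ gives~\eqref{eq:main}.

Now keep in~\eqref{eq:AB} only the monomials with non-negative exponents. This gives
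\[
\bigl(1-s(U+U^*)-s^2(a-1)(U^*U-2)\bigr)\cQ=1 ,
\]
which for small $a$ and $s$ is solved by a convergent Neumann series. If $s=\tau/(1-a)$, the operator on the left is $(L-a-2\tau^2)/(1-a)$. Hence
\[
Q\bigl(a,\tau^2/(1-a)^2\bigr)=(1-a)\,G(\tau,a+2\tau^2).
\]
The series $P$ converges near $0$, since a permutation of length $n$ is produced by a word of length $2n$ in four operations. Take $a=1/P(\tau^2)-1$, so that $2P-1=(1-a)P$. Then~\eqref{eq:PQ} becomes~\eqref{eq:PG}.
\end{proof}

In particular, Section~\ref{sec:toy} shows that $G(\tau,0)=1$.

\section{Invariants}\label{sec:inv}

Throughout this section, $(\tau,\lambda)$ is a fixed point of $\Omega$.

\subsection{The kernel and its roots}
Define
\[
x(z)=\frac{\sn z}{\sn(z+i\varphi)},\qquad y(z)=x(-z),\qquad
\mathcal S=\Bigl\{z:\ -\frac\varphi2<\Im z<\gamma+\frac\varphi2\Bigr\}.
\]

\begin{Lemma}\label{lem:kernel}
The functions $x=x(z)$ and $y=y(z)$ satisfy
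\[
\mathcal K(x,y)=0,\qquad xy-\tau(x+y)=k^2X^2\sn^2z .
\]
Moreover $x(z+2K)=x(i\gamma-z)=x(z)$. In $\mathcal S$, the function $x$ is analytic and $|x|<1$.
\end{Lemma}
\begin{proof}
Write $S=\sn^2z$. The addition formulas for $\sn$ and~\eqref{eq:snphi} give
\[
\tau(\bx+\by)=\frac{1-\lambda}{1+k^2X^2S},\qquad xy=\frac{S(1+k^2X^2S)}{S+X^2}.
\]
Since $\lambda=k^2X^4$, it follows that
\[
1-\tau(\bx+\by)=\frac{k^2X^2(S+X^2)}{1+k^2X^2S},\qquad
1-\tau(x+y)=\frac{X^2(1+k^2X^2S)}{S+X^2}.
\]
This proves the first two identities. The symmetries of $x$ follow from $\sn(z+2K)=-\sn z$ and $\sn(iK'-z)=-1/(k\sn z)$.

The poles of $x$ have imaginary part $-\varphi$ or $K'$ modulo $2K'$, so none lies in the closure of $\mathcal S$. On the lower boundary of $\mathcal S$, the points $z$ and $z+i\varphi$ are conjugate, so $|x|=1$. By symmetry, the same holds on the upper boundary. As $x$ is periodic and non-constant, the maximum principle gives $|x|<1$ in $\mathcal S$.
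\end{proof}

\subsection{The theorem of invariants}
The involution $z\mapsto i\gamma-z$ fixes $x$ and exchanges the two roots $y$ of the kernel. The involution $z\mapsto-i\gamma-z$ does the same with $x$ and $y$ interchanged. An \emph{invariant} is a $2K$-periodic meromorphic function left unchanged by both.

\begin{Lemma}[Theorem of invariants]\label{lem:inv}
An invariant without poles is constant. Consequently, let $I$ be analytic and $2K$-periodic in $\mathcal S$, with $I(i\gamma-z)=I(z)$ in $\mathcal S$, and $I(-z)=-I(z)$ for $|\Im z|<\varphi/2$. Then $I=0$.
\end{Lemma}
\begin{proof}
An invariant has periods $2K$ and $2i\gamma$, so the first statement is Liouville's theorem. For the second, we have $I(z+i\gamma)=I(-z)=-I(z)$ when $|\Im z|<\varphi/2$. This relation extends $I$ to an odd entire function. The extension is an invariant, hence is constant, hence is zero.
\end{proof}

\subsection{The solution}
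Let
\[
g(\xi)=\frac{\xi^2\tanh(\theta\xi/2)}{\sinh(\pi\xi)},\qquad
H(\theta,\omega)=\frac\pi\omega\sum_{n\ge1}g\Bigl(\frac{n\pi}\omega\Bigr),\qquad
J(\theta)=\int_0^\infty g(\xi)\,d\xi .
\]

\begin{Proposition}\label{prop:sol}
On $\Omega$, we have
\[
G=1+\frac1{2\tau}\Bigl(\frac{\pi X}{K'}\Bigr)^3H(\theta,\omega).
\]
Moreover,
\begin{equation}\label{eq:H}
H(\theta,\omega)=J(\theta)+\int_{\rs+i/2}\frac{g(\xi)\,d\xi}{e^{-2i\omega\xi}-1}.
\end{equation}
\end{Proposition}
\begin{proof}
By Lemma~\ref{lem:kernel}, the function $f(z)=R(x(z))$ is analytic and $2K$-periodic in $\mathcal S$, and $f(i\gamma-z)=f(z)$. For $|\Im z|<\varphi/2$, we may substitute $(x(z),y(z))$ in~\eqref{eq:main}. Using the Fourier series of $\sn^2$~\cite[22.11.13]{DLMF}, we obtain
\[
f(z)+f(-z)=k^2X^2\sn^2z=c-\Bigl(\frac{\pi X}K\Bigr)^2\sum_{n\ge1}\frac{n\cos(n\pi z/K)}{\sinh(n\pi K'/K)},
\]
for some constant $c$. The decoupling function
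\[
f_0(z)=\frac c2-\frac12\Bigl(\frac{\pi X}K\Bigr)^2\sum_{n\ge1}
\frac{n\cos\bigl(n\pi(z-i\gamma/2)/K\bigr)}{\sinh(n\pi K'/K)\cosh(n\pi\gamma/(2K))}
\]
converges in $\mathcal S$ and satisfies the same relations as $f$. By Lemma~\ref{lem:inv}, $f=f_0$. Now differentiate at $z=0$, where $x=0$ and $x'=1/(iX)$:
\[
\tau(G-1)=\frac12\Bigl(\frac{\pi X}K\Bigr)^3\sum_{n\ge1}\frac{n^2\tanh(n\pi\gamma/(2K))}{\sinh(n\pi K'/K)} .
\]
This is the first formula.

The function $g$ is even, vanishes at $0$, is analytic for $|\Im\xi|<1$, and decays exponentially in horizontal directions. Poisson's summation formula gives
\[
H=J+\sum_{m\ge1}\int_\rs g(\xi)e^{2im\omega\xi}\,d\xi .
\]
Moving the line of integration to $\rs+i/2$ and summing over $m$ proves~\eqref{eq:H}.
\end{proof}

\section{The critical point}\label{sec:crit}

\subsection{The graph of $P$}
In view of~\eqref{eq:PG}, we consider the zeros in $\Omega$ of
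\[
\Psi(\tau,\lambda)=G(\tau,\lambda)-\frac1{1+\lambda-2\tau^2}.
\]
By Proposition~\ref{prop:sol}, they are the zeros of $\Phi(\theta,\omega)=H(\theta,\omega)-A(\theta,e^{-\omega})$, where
\[
A(\theta,\eps)=2\tau\Bigl(\frac{K'}{\pi X}\Bigr)^3\Bigl(\frac1{1+\lambda-2\tau^2}-1\Bigr).
\]
The function $A$ belongs to $\cB$ and is analytic at $\eps=0$. By~\eqref{eq:bdry}, its value there is
\begin{equation}\label{eq:A0}
A_0(\theta)=\frac{(1-X^2)(1-2X^2-X^4)}{8X^3(1+X^2)^2},\qquad\text{with } X=\cot\frac\theta2 .
\end{equation}

\begin{Proposition}\label{prop:curve}
The function $J-A_0$ has a unique zero $\theta_c$ in $(\pi/2,\pi)$, and this zero is simple. The zeros of $\Phi$ in $\Omega$ form the graph of an analytic function $\lambda(\tau)$, defined on an interval $(0,\tau_c)$. For small $\tau$, we have $\lambda(\tau)=1/P(\tau^2)-1+2\tau^2$.
\end{Proposition}
\begin{proof}
Fix $\tau\in(0,1/2)$. We have $\partial_\lambda\Psi>0$, and $\Psi(\tau,0)<0$ because $G(\tau,0)=1$. Let $\lambda$ increase to $(1-2\tau)^2$. By~\eqref{eq:kX}, $k\to1$ and $X^2\to1-2\tau$, so that $\omega\to\infty$. By Proposition~\ref{prop:sol}, $\Psi$ tends to
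\[
\Psi_0(\theta)=\frac{8X^3}{1-X^2}\,(J-A_0)(\theta)
=8\cdot\frac{J(\theta)}\theta\cdot\theta X\cdot\frac{X^2}{1-X^2}+1-\frac2{(1+X^2)^2},
\]
where now $X=\cot(\theta/2)=\sqrt{1-2\tau}$.

The three factors $J(\theta)/\theta$, $\theta X$ and $X^2/(1-X^2)$ are positive and decreasing in $\theta$ (the first one by concavity of $\tanh$). The last term of $\Psi_0$ has a negative derivative. Hence $\Psi_0'<0$. As $\Psi_0$ goes from $+\infty$ to $-1$, it has a unique zero $\theta_c$, which is simple.

Let $\tau_c$ be the corresponding value of $\tau$. Then $\Psi(\tau,\cdot)$ has exactly one zero in $(0,(1-2\tau)^2)$ if $\tau<\tau_c$, and none otherwise. This zero is analytic in $\tau$ by the implicit function theorem. Finally, the value of $\lambda$ in~\eqref{eq:PG} is $\tau^2+O(\tau^4)$, so it lies in this interval for small $\tau$.
\end{proof}

\noindent\textbf{Remark.} Numerically, $\theta_c\simeq2.132$ and $\tau_c^{-2}\simeq8.28$, in agreement with the growth rate estimated in~\cite{EG}. These values are not used below.

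\subsection{The critical angle}

\begin{Proposition}\label{prop:irr}
The number $\theta_c/\pi$ is irrational.
\end{Proposition}
\begin{proof}
We first evaluate $J$ at $\theta=\pi j/m$, for coprime integers $0<j<m$. The function $h(\xi)=\tanh(\theta\xi/2)/\sinh(\pi\xi)$ has period $2im$, and no pole on $\rs$. The polynomial $b(y)=y(y-m)(y-2m)/(6m)$ satisfies $b(y+2m)-b(y)=y^2$. Integrating $b(-i\xi)h(\xi)$ around the strip $0<\Im\xi<2m$ gives
\begin{equation}\label{eq:res}
J(\theta)=-\pi\sum_{0<y<2m}\operatorname{Res}_y\ \frac{b(y)\tan(\theta y/2)}{\sin\pi y}.
\end{equation}
The poles lie at the integers, and at the points $lm/j$ with $l$ odd. Assume now that $\theta_c=\pi j/m$. Then $J(\theta_c)=A_0(\theta_c)$ is algebraic.

\smallskip\noindent\emph{Case 1: $j$ is odd.} The two families of poles meet only at $y=m$. Every other pole contributes an algebraic number to~\eqref{eq:res}. Since $b(m)=0$ and $b'(m)=-m/6$, the pole at $m$ contributes $(-1)^{m+1}m/(3\theta_c)$. This number is transcendental, a contradiction.

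\smallskip\noindent\emph{Case 2: $j$ is even.} Then $m$ is odd, $m\geq3$, and the two families are disjoint. Thus $J=J_1+J_2$, with
\[
J_1(\theta)=-\sum_{n=1}^{2m-1}(-1)^nb(n)\tan\frac{n\theta}2,\qquad
J_2(\theta)=\frac{2m}j\sum_{\substack{0<l<2j\\ l\text{ odd}}}\frac{b(lm/j)}{\sin(\pi lm/j)} .
\]
For fixed $m$, both $iJ_1(\theta)$ and $iA_0(\theta)$ are rational functions of $e^{i\theta}$ over $\qs$, and $e^{i\theta_c}$ is a primitive $m$th root of unity. Hence $iJ_2(\theta_c)=i(A_0-J_1)(\theta_c)$ lies in $\qs(e^{2i\pi/m})$. It also lies in $\qs(e^{i\pi/j})$. Since $m$ and $2j$ are coprime, it is rational. Being purely imaginary, it is zero.

So $J_1(\theta_c)=A_0(\theta_c)$, and by Galois conjugation $J_1(2\pi/m)=A_0(2\pi/m)$. The decomposition of $J$ at $\theta=2\pi/m$ (that is, for $j=2$) then gives
\[
|J(2\pi/m)-A_0(2\pi/m)|=|J_2(2\pi/m)|=m^3/8\ge27/8 .
\]
But $0<J<\int_0^\infty\xi^2/\sinh(\pi\xi)\,d\xi<1$. Moreover, for $X=\cot(\pi/m)\ge1/\sqrt3$, Equation~\eqref{eq:A0} gives $|A_0|\le|1-X^2|/(8X^3)<1$. This is again a contradiction.
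\end{proof}

\subsection{Expansion at the critical point}
Let $\alpha=2\pi/\theta_c$. We work in the ring $\cR=\cs[\omega][[\eps,\eta]]$, where $\omega,\eps,\eta$ are indeterminates, equipped with the derivation
\[
\partial=\partial_\omega-\eps\,\partial_\eps-\alpha\eta\,\partial_\eta .
\]
The monomial $\omega^h\eps^i\eta^j$ has \emph{weight} $i+j\alpha$, and represents the function $\omega^he^{-(i+j\alpha)\omega}$. For $\hat f\in\cR$, let $\hat f_{<M}$ be the finite sum of its terms of weight less than $M$.

We write $f=O^*(e^{-M\omega})$ if $f$ and each of its partial derivatives is $O(e^{-M\omega})$ as $\omega\to\infty$. When $f$ also depends on $\theta$, we require uniformity for real $\theta$ near $\theta_c$. A smooth function $f(\omega)$ \emph{has the expansion} $\hat f$ if $f-\hat f_{<M}=O^*(e^{-(M-1)\omega})$ for all $M$. Expansions are unique, because $\alpha$ is irrational. They are compatible with sums, products and derivatives. They are also compatible with the substitution, in a convergent power series, of functions having no term of weight $0$.

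Define
\begin{equation}\label{eq:F}
F(\theta,\eps)=J(\theta)-A(\theta,\eps)+2\sum_{n\ge1}(-1)^nn^2\tan\Bigl(\frac{n\theta}2\Bigr)\frac{\eps^{2n}}{1-\eps^{2n}} ,
\end{equation}
and consider the equation
\begin{equation}\label{eq:formal}
F(\theta,\eps)-4\Bigl(\frac\pi\theta\Bigr)^3\sum_{l\ge1\text{ odd}}\frac{l^2}{\sin(l\pi^2/\theta)}\,\frac{Y^l}{1-Y^l}=0,
\qquad Y=\eta\,e^{(\alpha-2\pi/\theta)\omega}.
\end{equation}
We read these as \emph{formal} power series in $\theta-\theta_c$, $\eps$ and $\eta$, with coefficients in $\rs[\omega]$. They are well defined by Proposition~\ref{prop:irr}. At $\eps=\eta=0$, the left-hand side of~\eqref{eq:formal} reduces to $J-A_0$, which has a simple zero at $\theta_c$. Hence~\eqref{eq:formal} has a unique solution $\hat\theta\in\theta_c+(\eps,\eta)\cR$, and its coefficients are real.

\begin{Proposition}\label{prop:exp}
There is a real-analytic function $\theta(\omega)$, defined for large $\omega$, that satisfies $\Phi(\theta(\omega),\omega)=0$ and has the expansion $\hat\theta$.
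\end{Proposition}
\begin{proof}
Differentiating~\eqref{eq:H} under the integral sign shows that $\Phi=J-A_0+O^*(e^{-\omega})$. So for large $\omega$, the function $\Phi(\cdot,\omega)$ has a unique zero $\theta(\omega)$ near $\theta_c$. This zero is analytic in $\omega$ and tends to $\theta_c$. By implicit differentiation, each of its derivatives is bounded.

Fix $M>1$. Choose $N>M$ that is neither an integer nor an integer multiple of $\pi/\theta_c$. For $\theta$ close enough to $\theta_c$, the poles of $g$ stay away from the line $\rs+iN$, and those with $0<\Im\xi<N$ are simple, by Proposition~\ref{prop:irr}. They are the points $in$, and the points $il\pi/\theta$ with $l$ odd. The residues of $2i\pi g$ at these points are respectively
\[
2(-1)^nn^2\tan\frac{n\theta}2\qquad\text{and}\qquad-\frac{4l^2(\pi/\theta)^3}{\sin(l\pi^2/\theta)} .
\]
Move the line of integration in~\eqref{eq:H} to $\rs+iN$. On this line, $g$ and its $\theta$-derivatives decay exponentially, so the new integral is $O^*(e^{-2N\omega})$. Thus
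\[
\Phi=\Phi_N+O^*(e^{-2N\omega}).
\]
Here $\Phi_N$ is the left-hand side of~\eqref{eq:formal}, with the sums restricted to $n<N$ and $l\pi/\theta_c<N$, evaluated at $\eps=e^{-\omega}$ and $\eta=e^{-\alpha\omega}$.

Now $\Phi_N$ is a convergent series in $\theta-\theta_c$, $\eps$ and $Y$. The terms of~\eqref{eq:formal} that it omits have weight larger than $M$. Therefore the expansion of $\Phi_N(\hat\theta_{<M},\omega)$ has no term of weight less than $M$, and
\[
\Phi(\hat\theta_{<M},\omega)=O^*(e^{-(M-1)\omega}).
\]
On the other hand,
\[
\Phi(\hat\theta_{<M},\omega)=\bigl(\hat\theta_{<M}-\theta(\omega)\bigr)\int_0^1\partial_\theta\Phi\bigl(u\hat\theta_{<M}+(1-u)\theta(\omega),\omega\bigr)\,du .
\]
The integral tends to $(J-A_0)'(\theta_c)\ne0$, and each of its derivatives is bounded. Dividing by it gives $\theta(\omega)-\hat\theta_{<M}=O^*(e^{-(M-1)\omega})$.
\end{proof}

\section{Lambert series and differential transcendence}\label{sec:arith}

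\begin{Theorem}\label{thm:arith}
Let $Z\in\cs[[\eps]]$ have a constant term $\zeta$ that is neither zero nor a root of unity. Let
\begin{equation}\label{eq:W}
W=\sum_{n\ge1}(-1)^nn^3\,\frac{Z^n-1}{Z^n+1}\,\frac{\eps^{2n}}{(1-\eps^{2n})^2}.
\end{equation}
Then $Z$ and $W$ are not both D-algebraic.
\end{Theorem}

Nothing is assumed on the arithmetic nature of the coefficients of $Z$. We need two lemmas. The first is the classical bound on denominators~\cite{Po,Ma}, which we prove in the form we use.

\begin{Lemma}\label{lem:den}
Let $f=\sum f_n\eps^n\in\cs[[\eps]]$ be D-algebraic. There exist a finitely generated ring $\cO\subset\cs$, and a polynomial $\ell$ over $\cO$ having no positive integer root, such that for all $n\ge0$,
\[
\Delta_nf_n\in\cO,\qquad\text{where}\quad\Delta_n=\prod_{i=1}^n\ell(i)^{\lfloor n/i\rfloor}.
\]
\end{Lemma}
\begin{proof}
Let $\delta=\eps\,d/d\eps$. Take a non-zero polynomial $\cP(y_0,\dots,y_r)$, of minimal total degree, that vanishes at $y_j=\delta^jf$. By minimality, the series $(\partial\cP/\partial y_j)(f,\dots,\delta^rf)$ are not all zero. Let $s$ be the least of their valuations, and let $c_j$ be their coefficients of $\eps^s$. Choose $m>s$ so large that $\ell(n)=\sum_jc_j(n+m)^j$ has no positive integer root.

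Write $f=p+\eps^mu$, where $p$ is a polynomial of degree at most $m$, and $u=\sum_{n\geq1}u_n\eps^n$. Expand $\cP$ by Taylor's formula around $(p,\dots,\delta^rp)$. The linear part is
\[
\eps^{m+s}\bigl(\ell(\delta)u+\eps B_1\bigr),
\]
and the terms of higher order add up to $\eps^{2m}B_2$, where $B_1,B_2$ are polynomials in $\eps,u,\dots,\delta^ru$. Since $u(0)=0$, the remaining term $\cP(p,\dots,\delta^rp)$ is divisible by $\eps^{m+s+1}$. Dividing by $\eps^{m+s}$ gives
\[
\ell(\delta)u=\eps\,B(\eps,u,\dots,\delta^ru)
\]
for some polynomial $B$.

Let $\cO$ be generated by the coefficients of $p$, $\ell$ and $B$. Then $\ell(n)u_n$ is an $\cO$-linear combination of products $u_{n_1}\cdots u_{n_e}$ with $n_1+\dots+n_e\le n-1$. In $\cO$, the product $\Delta_{n_1}\cdots\Delta_{n_e}$ divides $\Delta_{n-1}$, and $\ell(n)\Delta_{n-1}$ divides $\Delta_n$. By induction, $\Delta_nu_n\in\cO$. The lemma follows, since $f_n=u_{n-m}$ for $n>m$.
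\end{proof}

Let $\qs^{\rm ab}$ denote the field generated by all roots of unity.

\begin{Lemma}\label{lem:spec}
Let $\cO\subset\cs$ be a finitely generated ring, and $E$ a finite subset of $\cO$. There is a ring morphism $\sigma:\cO\to\overline\qs$ such that, for $\rho\in E$, the number $\sigma(\rho)$ is conjugate to $\rho$ if $\rho$ is algebraic, and lies outside $\qs^{\rm ab}$ otherwise.
\end{Lemma}
\begin{proof}
By Noether normalization, $\qs\cO$ is integral over a polynomial ring $\qs[T]$, with $T=(T_1,\dots,T_d)$. For each transcendental $\rho\in E$, take an irreducible polynomial $\mu_\rho$ over $\qs$ such that $\mu_\rho(T,\rho)=0$. For $c\in\qs^{\rm ab}$, the polynomial $\mu_\rho(T,c)$ is non-zero. Otherwise $\mu_\rho$ would be, up to a constant factor, the minimal polynomial of $c$, and $\rho$ would be algebraic.

Let $e\ge2$ be an integer exceeding the degrees of all the $\mu_\rho$, and let $p>e^d$ be an odd prime. The number $\beta=2^{1/p}$ has degree $1$ or $p$ over $\qs^{\rm ab}$. The degree is $p$, because $\qs(\beta)$ is not Galois over $\qs$. Set $\sigma(T_j)=\beta^{e^{j-1}}$, and extend $\sigma$ to $\qs\cO$ by integrality.

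The monomials in $T$ that occur in $\mu_\rho$ are sent to distinct powers of $\beta$, with exponents less than $p$. Hence $\mu_\rho(\sigma(T),c)\ne0$ for all $c\in\qs^{\rm ab}$, and so $\sigma(\rho)\notin\qs^{\rm ab}$. The statement for algebraic $\rho$ is clear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arith}]
Assume that $Z$ and $W$ are D-algebraic. Lemma~\ref{lem:den} holds for both with a common pair $(\cO,\ell)$: multiply the two polynomials and take the ring generated by the two rings. We adjoin to $\cO$ the roots of $\ell$, the inverse of its leading coefficient, and $1/\zeta$.

\smallskip\noindent\emph{Reduction to a number field.}
Apply Lemma~\ref{lem:spec} to $\zeta$ and the roots of $\ell$. Then $\sigma(\zeta)$ is neither zero nor a root of unity, and $\sigma(\ell(i))\ne0$ for $i\ge1$. So $\sigma$ extends to the ring obtained by inverting all the $\ell(i)$ and all the $1+\zeta^i$. Applied coefficientwise, it preserves~\eqref{eq:W} and the conclusion of Lemma~\ref{lem:den}. We may therefore assume that $\cO$ lies in a number field.

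We normalize the absolute values $|\cdot|_v$ of this field so that the product formula holds. Fix a finite set $\Sigma$ of places, containing the archimedean ones, such that for $v\notin\Sigma$ the ring $\cO$ is $v$-integral and $|2|_v=|\zeta|_v=|1+\zeta|_v=1$. Let
\[
h_n=\sum_{v\notin\Sigma}\log\frac1{|1+\zeta^n|_v}=\sum_{v\in\Sigma}\log|1+\zeta^n|_v\ \ge0 .
\]
We estimate in two ways the sum of the $h_n$ over the primes $n\in[N,2N]$, for $N$ large.

\smallskip\noindent\emph{Upper bound.}
For $v\notin\Sigma$, set
\[
w_v=\sum_{i=1}^{4N}\frac1i\log\frac1{|\ell(i)|_v}\ \ge0 .
\]
By the product formula, $\sum_{v\notin\Sigma}w_v=O(\log^2N)$. Call a series $\sum f_j\eps^j$ \emph{$v$-bounded} if $|f_j|_v\le e^{jw_v}$ for all $j\le4N$. These series form a ring, in which a series is invertible as soon as $|f_0|_v=1$. By Lemma~\ref{lem:den}, $Z$ and $W$ are $v$-bounded.

Let $n\in[N,2N]$ be prime, and let $v\notin\Sigma$ satisfy $|1+\zeta^n|_v<1$. Then $-\zeta$ has order $n$ in the residue field at $v$. In particular, $v$ determines $n$. Moreover $n$, $\zeta^n-1$, and all the $1+\zeta^m$ with $1\le m<n$ are units at $v$.

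Thus the first $n-1$ terms of~\eqref{eq:W} are $v$-bounded. The other terms contribute to the coefficient of $\eps^{2n}$ exactly $-n^3(\zeta^n-1)/(\zeta^n+1)$. It follows that
\[
\log\frac1{|1+\zeta^n|_v}\le2nw_v\le4Nw_v .
\]
Each place occurs for at most one prime $n$, so
\begin{equation}\label{eq:upper}
\sum_{N\le n\le2N,\ n\text{ prime}}h_n=O(N\log^2N).
\end{equation}

\noindent\emph{Lower bound.}
By Kronecker's theorem, $h=\sum_{v\in\Sigma}\log^+|\zeta|_v$ is positive. If $|\zeta|_v\ne1$, then $\log|1+\zeta^n|_v=n\log^+|\zeta|_v+O(1)$.

Now take $v\in\Sigma$ with $|\zeta|_v=1$, and let $c=h/(2|\Sigma|)$. Call $n\in[N,2N]$ \emph{exceptional} for $v$ if $|1+\zeta^n|_v<e^{-cN}$. If $m<n$ are both exceptional for $v$, then $|\zeta^{n-m}-1|_v=O(e^{-cN})$. The product formula gives $|\zeta^{n-m}-1|_v\ge C^{-(n-m)}$ for some constant $C>1$. Hence $n-m$ is at least a constant multiple of $N$, and only $O(1)$ integers are exceptional.

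If $n\in[N,2N]$ is exceptional for no place, then $h_n\ge hN/2-O(1)$. By the prime number theorem, the sum in~\eqref{eq:upper} is therefore at least a positive constant times $N^2/\log N$. This is a contradiction.
\end{proof}

\section{Differential transcendence for sortable permutations}\label{sec:final}

\begin{Theorem}\label{thm:main}
The generating function $P(t)$ of permutations sortable by two stacks in parallel, and the generating function $D(t)$ of permutations sortable by a deque, are not D-algebraic.
\end{Theorem}

The difficulty is that~\eqref{eq:F} involves the Taylor coefficients of $J$ at $\theta_c$. We know nothing about their arithmetic, and they could cancel the denominators of $\tan(n\theta_c/2)$. The function $J$ disappears from the partial derivative $F_\eps$, but the equation of a curve gives no access to partial derivatives in general. Here the coefficient of $\eta$ in $\hat\theta$ provides this access.

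\begin{proof}
By~\eqref{eq:PD}, it suffices to treat $P$. Assume that $P$ is D-algebraic.

\smallskip\noindent\textbf{Step 1: the series $\hat\theta$ is D-algebraic.}
The function $\lambda(\tau)$ of Proposition~\ref{prop:curve} is D-algebraic near $0$, hence on $(0,\tau_c)$ by analytic continuation. Apply Lemma~\ref{lem:subs} to the algebra $\cB$, in the coordinates $(\tau,\lambda)$. It shows that, along the graph of $\lambda(\tau)$, the functions $\theta$ and $\omega$ are D-algebraic in $\tau$.

By Proposition~\ref{prop:curve}, the branch $(\theta(\omega),\omega)$ of Proposition~\ref{prop:exp} is an arc of this graph. On this arc, the field generated by $\theta$, $\omega$ and their $\tau$-derivatives is stable under $d/d\omega=(d\omega/d\tau)^{-1}d/d\tau$. Hence $\theta(\omega)$ is D-algebraic in $\omega$. Passing to expansions, we obtain a non-zero polynomial $\cP$ with constant coefficients such that
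\begin{equation}\label{eq:ADE}
\cP(\hat\theta,\partial\hat\theta,\dots,\partial^r\hat\theta)=0\qquad\text{in }\cR .
\end{equation}
From now on we work in the field of fractions of $\cR$, with the derivation $\partial$. The elements $\omega$ and $\eps$ are D-algebraic, and on $\cs[[\eps]]$ the notion of D-algebraicity is the usual one.

\smallskip\noindent\textbf{Step 2: its first two terms are D-algebraic.}
Write $\hat\theta=\theta_0+\theta_1+O(\eta^2)$, where $\theta_j$ is homogeneous of degree $j$ in $\eta$. By~\eqref{eq:formal}, $\theta_0$ belongs to $\cs[[\eps]]$, and
\begin{equation}\label{eq:01}
F(\theta_0,\eps)=0,\qquad
F_\theta(\theta_0,\eps)\,\theta_1=\frac{4(\pi/\theta_0)^3}{\sin(\pi^2/\theta_0)}\,Y_0,
\qquad Y_0=\eta\,e^{(\alpha-2\pi/\theta_0)\omega}.
\end{equation}
In particular, $\theta_1\ne0$.

The derivation $\partial$ preserves the degree in $\eta$. Setting $\eta=0$ in~\eqref{eq:ADE} thus shows that $\theta_0$ is D-algebraic. Next, consider
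\[
\cP(\theta_0+y_0,\ \partial\theta_0+y_1,\ \dots,\ \partial^r\theta_0+y_r).
\]
This is a non-zero polynomial in the $y_j$, with D-algebraic coefficients. Let $\cP_d$ be its non-zero homogeneous part of least degree $d$. The part of degree $d$ in $\eta$ of~\eqref{eq:ADE} reads $\cP_d(\theta_1,\dots,\partial^r\theta_1)=0$. So $\theta_1$ is D-algebraic too.

\smallskip\noindent\textbf{Step 3: elimination of $J$.}
The series $\sin(\pi^2/\theta_0)$ and $Z=e^{i\theta_0}$ are D-algebraic, because $\theta_0$ is. The same holds for $Y_0$, since $\partial Y_0=-Y_0\,\partial(2\pi\omega/\theta_0)$. By the second identity in~\eqref{eq:01}, $F_\theta(\theta_0,\eps)$ is D-algebraic. Differentiating the first identity, we find that
\[
F_\eps(\theta_0,\eps)=-\frac{d\theta_0}{d\eps}\,F_\theta(\theta_0,\eps)
\]
is D-algebraic as well.

The partial derivatives of $A(\theta,\eps)$ lie in $\cB$ and are analytic at $(\theta_c,0)$. So their Taylor series at this point generate an algebra of finite transcendence degree. By Lemma~\ref{lem:subs}, $A_\eps(\theta_0,\eps)$ is D-algebraic. Finally, we have $i\tan(n\theta_0/2)=(Z^n-1)/(Z^n+1)$, so that~\eqref{eq:F} gives
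\[
i\eps\,\bigl(F_\eps(\theta_0,\eps)+A_\eps(\theta_0,\eps)\bigr)=4W,
\]
where $W$ is the series~\eqref{eq:W}.

Thus $Z$ and $W$ are both D-algebraic. The constant term $e^{i\theta_c}$ of $Z$ is not a root of unity, by Proposition~\ref{prop:irr}. This contradicts Theorem~\ref{thm:arith}.
\end{proof}

\end{document}
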